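\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\title{Lie's theorem and Killing spinors on pseudo-Iwasawa solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\lie{g}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\Span}[1]{\operatorname{Span}\left\{#1\right\}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}
\maketitle

\begin{abstract}
A pseudo-Riemannian solvmanifold is pseudo-Iwasawa when its Lie algebra has a nilpotent ideal whose orthogonal complement is abelian and acts symmetrically. Conti, Rossi and Segnan Dalmasso classified those that carry a Killing spinor, and found that the Einstein ones are hyperbolic half-spaces.

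We give a short proof of their theorem, in every dimension and signature and with no invariance assumption on the spinor. Lie's theorem provides a Killing spinor which is invariant up to a character, and the Killing equation for this one spinor determines the Lie algebra. No integrability condition is needed.
\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\emph{MSC class 2020}: \emph{Primary} 53C27; \emph{Secondary} 53C25, 53C30, 53C50, 22E25.}
\footnotetext{\emph{Keywords}: Killing spinor, solvmanifold, pseudo-Iwasawa decomposition, Lie's theorem}
\renewcommand{\thefootnote}{\arabic{footnote}}

\section*{Introduction}

On a pseudo-Riemannian spin manifold, consider the equation
\begin{equation}\label{eqn:Killing}
  \nabla_X\psi=\lambda X\cdot\psi \qquad\text{for all vector fields } X,
\end{equation}
where $\psi$ is a complex spinor field and $\lambda$ a complex number. Its nonzero solutions are the Killing spinors with Killing constant $\lambda$. We always take $\lambda\neq0$, so parallel spinors do not count as Killing spinors.

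A Riemannian metric with a Killing spinor is Einstein, and the complete ones were described by Baum \cite{Baum} for $\lambda$ imaginary and by B\"ar \cite{Bar} for $\lambda$ real. In the homogeneous setting, the imaginary case leads to solvable Lie groups. Indeed, by \cite{BohmLafuente,Lauret,Heber}, a homogeneous Riemannian Einstein metric of negative scalar curvature is realized on a Lie algebra $\g\rtimes\lie a$, with $\g$ nilpotent and $\lie a$ an abelian orthogonal complement acting symmetrically. In arbitrary signature such decompositions are called pseudo-Iwasawa \cite{ContiRossi}. They no longer account for all Einstein solvmanifolds \cite{CRSSasaki}, and a Killing spinor no longer forces the metric to be Einstein \cite{Bohle}.

The pseudo-Iwasawa solvmanifolds with a Killing spinor were determined by Conti, Rossi and Segnan Dalmasso \cite[Theorem~4.5]{CRS}. They are the groups $\tilde G^{a,k}=\R^n\rtimes\R$ defined by a symmetric derivation $a\id+f$, where $a\neq0$, $f^2=0$ and $f$ has rank $k$. The theorem also lists all Killing spinors when $k>0$, and states that an Einstein metric requires $k=0$, which is the hyperbolic half-space. The proof in \cite{CRS}, the only one we know of, works with an arbitrary Killing spinor. It computes the spinorial curvature in two ways and differentiates the resulting identity, which constrains the squares of the derivations. Clifford trace identities, the Ricci tensor of a standard decomposition and two comparisons of scalar curvatures then show that $\dim\lie a=1$ and that a single eigenvalue occurs.

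In this paper we avoid these steps by choosing the spinor. The group is solvable and acts on the finite-dimensional complex space of solutions of \eqref{eqn:Killing}, so by Lie's theorem it has a common eigenvector $\psi$. In the directions of $\lie a$, the Killing equation says that $\psi$ is an eigenvector for Clifford multiplication by each element of $\lie a$; hence $\dim\lie a=1$. In the directions of $\g$, it gives $fv\cdot\psi=0$; hence $f^2=0$. This is Lemma~\ref{lemma:key}, which takes the place of \cite[Lemmas~4.1--4.4]{CRS}. Curvature appears only in checking which of the resulting metrics are Einstein.

The action of isometries on spinors is classical \cite{Kosmann}, and an algebraic treatment of \eqref{eqn:Killing} on homogeneous spaces, based on holonomy, is given in \cite{Lischewski}. Splitting a Killing spinor by means of a unit normal is also a familiar device; see \cite{Baum}, the solution on anti-de Sitter space in \cite{LPT}, and the related system for hypersurfaces studied in \cite{CRSHarmful}. We owe to \cite{CRS} the groups $\tilde G^{a,k}$, their properties, and three algebraic observations: the passage from $fv\cdot\psi=0$ to $f^2=0$, the use of the eigenvalues of a derivation to show that $\g$ is abelian, and the anticommutation argument that ends the proof of Proposition~\ref{prop:spinors}. Everything we need from \cite{CRS} is proved again here. Our contribution is the reduction through Lie's theorem.

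Section~\ref{sec:iwasawa} writes out the Killing equation, Section~\ref{sec:models} solves it on $\tilde G^{a,k}$, and Section~\ref{sec:proof} proves the classification (Theorem~\ref{thm:main}). Both $\g$ and $\lie a$ are understood to be nonzero, as they are implicitly in \cite{CRS}; see Remark~\ref{remark:nonzero}.

\section{Spinors on pseudo-Iwasawa solvmanifolds}
\label{sec:iwasawa}
In this section we set up the notation and express \eqref{eqn:Killing} in a left-invariant frame.

A solvmanifold is a connected solvable Lie group $\tilde G$ with a left-invariant pseudo-Riemannian metric $\tilde g$. A \emph{pseudo-Iwasawa standard decomposition} of its Lie algebra is an orthogonal direct sum $\tilde\g=\g\rtimes\lie a$ of a nonzero nilpotent ideal and a nonzero abelian subalgebra, such that $\ad H$ is symmetric for every $H\in\lie a$. We write $n=\dim\g$ and $g=\tilde g|_\g$, and denote by $\widetilde\nabla$ and $\nabla$ the Levi-Civita connections of $\tilde g$ and $g$.

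Let $\Sigma$ be the complex spinor module of $\tilde\g$, with the convention
\[X\cdot Y+Y\cdot X=-2\tilde g(X,Y).\]
The metric, the endomorphisms of $\tilde\g$ and Clifford multiplication are extended complex linearly when needed.

Suppose that $\tilde G$ is simply connected. A left-invariant oriented orthonormal frame $\{e_j\}$, with $\epsilon_j=\tilde g(e_j,e_j)$, then lifts to the spin structure. Spinor fields become smooth maps $\psi\colon\tilde G\to\Sigma$, and the spin connection is (see \cite{BGM})
\begin{equation}\label{eqn:spinconnection}
  \widetilde\nabla_X\psi=\Lie_X\psi+\frac14\sum_j\epsilon_j\,e_j\cdot(\widetilde\nabla_Xe_j)\cdot\psi,\qquad X\in\tilde\g.
\end{equation}
Here $\Lie_X\psi$ is the derivative of the map $\psi$ along the left-invariant vector field $X$.

\begin{lemma}\label{lemma:system}
Let $\tilde G$ be a simply connected solvmanifold with a pseudo-Iwasawa standard decomposition.
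\begin{enumerate}
\item For all $H\in\lie a$ and all spinor fields $\psi$, we have $\widetilde\nabla_H\psi=\Lie_H\psi$.
\item Suppose $\lie a=\Span{e_0}$ with $\tilde g(e_0,e_0)=\epsilon_0=\pm1$, and set $\phi_0=-\ad e_0|_\g$. Given $\lambda\neq0$, let $a\in\C$ be either root of $a^2=-4\epsilon_0\lambda^2$. Then $J=\frac{2\lambda}{a}e_0$ acts on $\Sigma$ as an involution. If $\psi=\psi_++\psi_-$ with $J\psi_\pm=\pm\psi_\pm$, equation \eqref{eqn:Killing} is equivalent to
\begin{align}
  \Lie_{e_0}\psi_\pm&=\pm\tfrac a2\psi_\pm,\label{eqn:normal}\\
  (\Lie_v+\Lambda_v)\psi_+&=\tfrac\lambda a(\phi_0v+av)\cdot\psi_-,\label{eqn:plus}\\
  (\Lie_v+\Lambda_v)\psi_-&=-\tfrac\lambda a(\phi_0v-av)\cdot\psi_+\label{eqn:minus}
\end{align}
for all $v\in\g$, where $\Lambda_v$ is an endomorphism of $\Sigma$ which vanishes if $\g$ is abelian.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $X=H$ in the Koszul formula
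\[2\tilde g(\widetilde\nabla_XY,Z)=\tilde g([X,Y],Z)-\tilde g([Y,Z],X)+\tilde g([Z,X],Y).\]
The middle term vanishes because $[Y,Z]\in\g$, and the other two cancel because $\ad H$ is symmetric. So $\widetilde\nabla_HY=0$ for all $Y\in\tilde\g$, which proves the first item.

In the setting of the second item, since $\widetilde\nabla$ is torsion-free and metric, we deduce
\begin{equation}\label{eqn:LC}
  \widetilde\nabla_ve_0=[v,e_0]=\phi_0v,\qquad
  \widetilde\nabla_vw=\nabla_vw-\epsilon_0g(\phi_0v,w)e_0,\qquad v,w\in\g.
\end{equation}
With $e_1,\dots,e_n$ an orthonormal basis of $\g$, formula \eqref{eqn:spinconnection} becomes
\[\widetilde\nabla_v\psi=(\Lie_v+\Lambda_v)\psi-\frac{\epsilon_0}2\phi_0v\cdot e_0\cdot\psi,
\qquad \Lambda_v=\frac14\sum_{j=1}^n\epsilon_j\,e_j\cdot\nabla_ve_j.\]
The choice of $a$ gives $J^2=1$ and $-\frac{\epsilon_0}2e_0=\frac\lambda aJ$. Thus \eqref{eqn:Killing} reads
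\[\Lie_{e_0}\psi=\tfrac a2J\psi,\qquad
(\Lie_v+\Lambda_v)\psi=\lambda v\cdot\psi-\tfrac\lambda a\,\phi_0v\cdot J\psi.\]
Vectors of $\g$ anticommute with $J$, so they exchange its eigenspaces, while $\Lambda_v$ preserves them. Taking components gives \eqref{eqn:normal}--\eqref{eqn:minus}.
\end{proof}

\section{The model solvmanifolds and their Killing spinors}
\label{sec:models}
In this section we recall the solvmanifolds $\tilde G^{a,k}$ of \cite{CRS} and integrate the Killing equation on them.

Let $g$ be a nondegenerate scalar product on $\R^n$, and let $f$ be a symmetric endomorphism of rank $k$ with $f^2=0$. Fix a real number $a\neq0$ and $\tau\in\{1,i\}$, and set
\[\epsilon_0=\tau^2,\qquad \phi_0=a\id+f,\qquad\text{so that}\quad e^{t\phi_0}=e^{at}(\id+tf).\]
The group $\tilde G^{a,k}$ is $\R^n\times\R$ with the product
\[(x,t)(x',t')=(x+e^{-t\phi_0}x',\,t+t').\]
Write $\partial_v$ for the constant vector field in the direction $v\in\R^n$. The left-invariant vector fields are spanned by $e_0=\partial_t$ and the fields $\Lie_v=\partial_{e^{-t\phi_0}v}$. Hence $\g=\R^n$ is an abelian ideal and $-\ad e_0|_\g=\phi_0$. Extending $g$ by declaring $e_0$ orthogonal to $\g$ and of square norm $\epsilon_0$, we obtain the pseudo-Iwasawa metric
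\[\tilde g=e^{2at}g(dx+2tf\,dx,\,dx)+\epsilon_0dt^2.\]
For $k=0$, the substitution $y=ax$, $s=e^{-at}$ turns $\tilde g$ into
\[\frac{g(dy,dy)+\epsilon_0ds^2}{a^2s^2},\qquad s>0,\]
which is the \emph{hyperbolic half-space}.

\begin{remark}\label{remark:normalform}
The pair $(g,f)$ is determined by $n$, $k$ and a choice of signs. Indeed, the symmetric form $g(f\cdot,\cdot)$ has rank $k$, so there are vectors $z_1,\dots,z_k$ on which it is diagonal with entries $\delta_i=\pm1$. The vectors $v_i=fz_i$ are a basis of the totally isotropic space $\im f$. Replacing $z_i$ with $z_i-\frac12\sum_j\delta_jg(z_i,z_j)v_j$ leaves $v_i$ and $g(v_i,z_j)$ unchanged, and makes all the $g(z_i,z_j)$ vanish. The orthogonal complement of $\Span{v_i,z_i}$ is nondegenerate and lies in $(\im f)^\perp=\ker f$. Choose an orthonormal basis $\{w_j\}$ of it, with signs $\epsilon_j$. In the basis $\{v_i\},\{w_j\},\{z_i\}$,
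\[f=\begin{pmatrix}0&0&I_k\\0&0&0\\0&0&0\end{pmatrix},\qquad
g=\begin{pmatrix}0&0&\operatorname{diag}(\delta_i)\\0&\operatorname{diag}(\epsilon_j)&0\\\operatorname{diag}(\delta_i)&0&0\end{pmatrix}.\]
Thus $\tilde g$ is the metric called $\tilde g_{\delta,\epsilon,\tau}$ in \cite{CRS}. We have normalized $t$ by $\Lie_{e_0}t=1$, as in the proof of \cite[Proposition~3.5]{CRS}; the coordinate expression of the metric displayed in \cite{CRS} is obtained by changing $t$ into $-t$.
\end{remark}

\begin{lemma}\label{lemma:model}
The group $\tilde G^{a,k}$ has trivial center. If its metric is Einstein, then $k=0$.
\end{lemma}
\begin{proof}
Let $(x,t)$ be central. It commutes with $\R^n\times\{0\}$, so $e^{-t\phi_0}=\id$; it commutes with $(0,1)$, so $e^{-\phi_0}x=x$. The only eigenvalue of $\phi_0$ is the nonzero real number $a$, hence $t=0$ and $x=0$.

For $v,w,z\in\g$, equation \eqref{eqn:LC} with $\nabla=0$, together with $\widetilde\nabla_{e_0}=0$, gives
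\[\tilde R(v,w)z=\epsilon_0\bigl(g(\phi_0v,z)\phi_0w-g(\phi_0w,z)\phi_0v\bigr),\qquad
\tilde R(v,e_0)e_0=-\phi_0^2v.\]
Therefore
\[\widetilde\Ric(v)=\sum_{j=0}^n\epsilon_j\tilde R(v,e_j)e_j=-\epsilon_0(\Tr\phi_0)\phi_0v=-\epsilon_0na(av+fv),\]
and this is a multiple of the identity only if $f=0$.
\end{proof}

The Killing spinors are described by the spaces
\[\Sigma_f^\pm=\{u\in\Sigma\mid fv\cdot u=0\text{ for all }v\in\R^n,\ \ u=\pm i\tau e_0\cdot u\}.\]

\begin{proposition}\label{prop:spinors}
If $k>0$, the solutions of \eqref{eqn:Killing} on $\tilde G^{a,k}$ with $\lambda=\pm i\tau a/2$ are precisely the spinors $e^{at/2}u$ with $u\in\Sigma_f^\pm$.
\end{proposition}
\begin{proof}
Lemma~\ref{lemma:system} applies with $J=\pm i\tau e_0$ and $\Lambda_v=0$. The general solution of \eqref{eqn:normal} is
\[\psi=e^{at/2}u(x)+e^{-at/2}\eta(x),\qquad Ju=u,\quad J\eta=-\eta.\]
Since $\partial_v=\Lie_{e^{t\phi_0}v}$ at $(x,t)$, equations \eqref{eqn:plus} and \eqref{eqn:minus} become
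\[\partial_vu=2\lambda v\cdot\eta+\tfrac\lambda a(1+2at)\,fv\cdot\eta,\qquad
\partial_v\eta=-\tfrac\lambda a\,e^{2at}fv\cdot u.\]
As $u$ and $\eta$ do not depend on $t$, these hold if and only if, for all $v$,
\begin{equation}\label{eqn:separated}
  fv\cdot u=0,\qquad fv\cdot\eta=0,\qquad \partial_vu=2\lambda v\cdot\eta,\qquad\partial_v\eta=0.
\end{equation}
Applying $\partial_w$ to the first equation and using the third, we get $fv\cdot w\cdot\eta=0$. The second gives $w\cdot fv\cdot\eta=0$. Adding, $g(fv,w)\eta=0$ for all $v,w$, so $\eta=0$ because $f\neq0$. With $\eta=0$, the system \eqref{eqn:separated} says exactly that $u$ is a constant element of $\Sigma_f^\pm$.
\end{proof}

\begin{remark}
Every $\tilde G^{a,k}$ does carry a Killing spinor. The operators $v_1\cdot,\dots,v_k\cdot$ anticommute and square to zero, so their common kernel in $\Sigma$ is nonzero. This kernel is preserved by the involution $i\tau e_0$, and therefore equals $\Sigma_f^+\oplus\Sigma_f^-$. For $k=0$, the system \eqref{eqn:separated} is solved by any constant $\eta$ and $u=u(0)+2\lambda x\cdot\eta$; these are the known Killing spinors of the half-space \cite{Baum,LPT}.
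\end{remark}

\section{Proof of the main theorem}
\label{sec:proof}
In this section we show that the models exhaust all possibilities. We use Lie's theorem in the following form: a smooth representation of a connected solvable Lie group on a nonzero finite-dimensional complex vector space has a common eigenvector (see \cite[\S I.5]{Knapp}).

\begin{lemma}\label{lemma:key}
Let $\tilde G$ be a simply connected solvmanifold with a pseudo-Iwasawa standard decomposition $\tilde\g=\g\rtimes\lie a$ and a Killing spinor with Killing constant $\lambda$. Then $\lie a$ is spanned by a unit vector $e_0$, the ideal $\g$ is abelian, and
\[\phi_0=a\id+f,\qquad a\in\R\setminus\{0\},\qquad a^2=-4\epsilon_0\lambda^2,\qquad f^2=0.\]
\end{lemma}
\begin{proof}
Solutions of \eqref{eqn:Killing} are parallel for the connection $\widetilde\nabla_X-\lambda X\cdot{}$, so they are determined by their value at the identity and form a finite-dimensional complex vector space. By \eqref{eqn:spinconnection} the equation has constant coefficients in the left-invariant frame, so $\tilde G$ acts smoothly on this space by left translations. Lie's theorem gives a Killing spinor $\psi$ and a character $\chi\colon\tilde G\to\C^*$ with $\psi(hh')=\chi(h)\psi(h')$. Thus $\psi=\chi\,\psi(e)$, and
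\[\Lie_X\psi=\theta(X)\psi\quad\text{for all }X\in\tilde\g,\qquad \theta=d\chi_e.\]

By the first item of Lemma~\ref{lemma:system},
\begin{equation}\label{eqn:eigen}
  \lambda H\cdot\psi=\theta(H)\psi,\qquad H\in\lie a.
\end{equation}
Two orthogonal unit vectors act on $\Sigma$ as anticommuting invertible operators, and so have no common eigenvector. Hence $\lie a$ is spanned by one unit vector $e_0$.

Set $a=2\theta(e_0)\in\C$ and $f=\phi_0-a\id$. Applying \eqref{eqn:eigen} twice gives $a^2=-4\epsilon_0\lambda^2\neq0$. So the second item of Lemma~\ref{lemma:system} applies with this $a$, and \eqref{eqn:eigen} says that $J\psi=\psi$, that is, $\psi_-=0$. Equation \eqref{eqn:minus} reduces to
\[fv\cdot\psi=0,\qquad v\in\g.\]
Since $f$ is symmetric,
\[0=(fv\cdot fw+fw\cdot fv)\cdot\psi=-2g(f^2v,w)\psi,\qquad v,w\in\g.\]
Hence $f^2=0$. In particular $\Tr f=0$, so $a=\frac1n\Tr\phi_0$ is real, and so is $f$.

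Finally, $\phi_0$ is a derivation, so $(\phi_0-2a\id)[v,w]=[fv,w]+[v,fw]$. Iterating and using $f^2=0$, we get $(\phi_0-2a\id)^3[v,w]=0$. As $\phi_0-2a\id=f-a\id$ is invertible, $\g$ is abelian.
\end{proof}

\begin{theorem}[{Conti, Rossi and Segnan Dalmasso \cite[Theorem~4.5]{CRS}}]\label{thm:main}
If a solvmanifold $\tilde G$ has a pseudo-Iwasawa standard decomposition and carries a Killing spinor, then, up to an isometric isomorphism, one of the following holds:
\begin{itemize}
\item $\tilde G$ is a hyperbolic half-space $\tilde G^{a,0}$;
\item $\tilde G=(\tilde G^{a,k},\tilde g_{\delta,\epsilon,\tau})$ with $a\neq0$ and $k>0$, and $u\mapsto e^{at/2}u$ is an isomorphism from $\Sigma_f^\pm$ onto the space of Killing spinors with Killing constant $\pm i\tau a/2$.
\end{itemize}
In the second case the metric is not Einstein.
\end{theorem}
\begin{proof}
The Killing spinor pulls back to the universal covering group of $\tilde G$. By Lemma~\ref{lemma:key} and Remark~\ref{remark:normalform}, this group has the same metric Lie algebra as some $(\tilde G^{a,k},\tilde g_{\delta,\epsilon,\tau})$, and so is isometrically isomorphic to it. The kernel of the covering homomorphism is central, hence trivial by Lemma~\ref{lemma:model}. If $k=0$ we have the hyperbolic half-space. If $k>0$, the Killing spinors are given by Proposition~\ref{prop:spinors}, and the metric is not Einstein by Lemma~\ref{lemma:model}.
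\end{proof}

\begin{remark}
Lemma~\ref{lemma:key} also shows that $\pm i\tau a/2$ are the only possible Killing constants. Moreover, the nilpotency of $\g$ was never used, so the theorem holds when $\g$ is only assumed to be a solvable ideal.
\end{remark}

\begin{remark}\label{remark:nonzero}
The condition that $\g$ and $\lie a$ be nonzero is not written in the statement of \cite[Theorem~4.5]{CRS}, but its proof assumes it: Lemma~4.3 there obtains the commutativity of $\g$ from the eigenvalues of a unit vector of $\lie a$, and Lemma~4.4 takes both dimensions to be positive. If $\g=0$, equation \eqref{eqn:eigen} leaves only a line or a circle. If $\lie a=0$, the symmetry condition is empty, and one is asking about Killing spinors for arbitrary left-invariant metrics on nilpotent Lie groups. Neither the argument of \cite{CRS} nor ours addresses that question.
\end{remark}

\end{document}
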